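# Line Distortion is Fixed Parameter Tractable: A Short Proof via Marked Walks

Claude

*Autonomous unpublished manuscript*

## Abstract

Fellows, Fomin, Lokshtanov, Losievskaja, Rosamond and Saurabh proved that one can decide in time $O(nd^4(2d+1)^{2d})$ whether the metric of an unweighted graph on $n$ vertices embeds into the line with distortion at most $d$. We give a short, self-contained proof of this theorem. Our algorithm searches for a walk in the graph that may place a vertex several times, and then keeps the first placement of each vertex. It computes no distances and examines no connected components. The proof also gives the better running time $O(nd^2(16d)^d)$.

## 1 Introduction

Let $G=(V,E)$ be a connected unweighted graph on $n$ vertices, and let $D(u,v)$ be the length of a shortest path between $u$ and $v$. The pair $M(G)=(V,D)$ is the *graph metric* of $G$. A map $f:V\to\mathbb{R}$ is an *embedding into the line with distortion at most $d$* if
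$$D(u,v)\le |f(u)-f(v)|\le d\cdot D(u,v)\qquad\text{for all } u,v\in V.$$
The first inequality says that $f$ is *non-contracting*, and the second that its *expansion* is at most $d$.

Such embeddings are most useful when the distortion is small, which makes $d$ a natural parameter. Bădoiu *et al.* [1] adapted Saxe's algorithm for BANDWIDTH MINIMIZATION [10] to decide in time $O(n^{4d+2}d^{O(1)})$ whether an embedding exists. Fellows *et al.* [4] then showed that the problem is fixed parameter tractable, with running time $O(nd^4(2d+1)^{2d})$. Their method was later extended to cycles [5] and to subdivisions of a fixed graph [2]. Lower bounds on the dependence on $d$ were studied by Lokshtanov, Marx and Saurabh [7] and by Molter [8]. The latter shows that, unless FPT = W[1], there is no $2^{o(d\log d)}n^{O(1)}$ time algorithm, with the little-$o$ understood in its effective sense.

We give a simpler proof of the main theorem of Fellows *et al.* [4, Theorem 1.1], in the following stronger form.

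**Theorem 1.1.** *Given a connected unweighted graph $G$ and a positive integer $d$, one can in time $O(nd^2(16d)^d)$ either construct an embedding of $M(G)$ into the line with distortion at most $d$, or conclude that there is none.*

Since $(16d)^d=(4/d)^d(2d)^{2d}\le 4(2d+1)^{2d}$ for every positive integer $d$, this implies the bound of [4].

Where does the simplification come from? The algorithm of [4] glues together partial embeddings into intervals of $2d+3$ points. It must ensure that every vertex gets exactly one position. To this end it tracks which components of the remaining graph lie on either side of the interval. The proof shows how these sides change from one interval to the next, and deduces that the pieces cover all vertices, agree with each other, and have low distortion together. A second induction, based on local density, counts the partial embeddings.

We drop the requirement that a vertex gets only one position. It is enough that each placement of a vertex is followed within $d$ steps, or preceded, by a placement of each of its neighbors. The first placements then form an embedding (Lemma 2.2). So the algorithm need not detect repetitions, and the analysis of components disappears. Moreover, the states need only $d$ positions, which leaves enough room to count them crudely from the maximum degree.

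Several ingredients are borrowed. Sliding an interval along the line, remembering its boundary, and solving a reachability problem is the scheme of [10, 1, 4]. The walk in Observation 2.3 is a *pushing embedding* of [4] with its gaps filled by shortest paths. Choosing the smallest of several locally consistent values is a known device in constraint satisfaction [6]. Cygan and Pilipczuk [3, Lemma 2.3] use it to extend partial bucket functions in their exponential time algorithms for bandwidth and distortion. What we add is its combination with walks, which removes the need for consistent placements. The proof below uses no result from these papers.

## 2 An Algorithm for Embedding Graph Metrics into the Line

Throughout, $G$ is connected, $n\ge 2$, and "embedding" means an embedding of $M(G)$ into the line with distortion at most $d$. For $X\subseteq V$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.

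### 2.1 Embeddings and Marked Walks

A *marked walk* is a walk $v_0v_1\ldots v_\ell$ in $G$ in which some of the positions $0,\ldots,\ell$ are marked. If position $t$ is marked, we say that the vertex $v_t$ is *placed at time $t$*. A vertex may be visited, and also placed, any number of times.

**Definition 2.1.** *A marked walk is* punctual *if position $0$ is marked and, whenever a vertex is placed at time $t$, each of its neighbors is placed at some time at most $t+d$.*

**Lemma 2.2.** *A punctual walk places every vertex. If $f(v)$ is the first time at which it places $v$, then $f$ is an embedding.*

*Proof.* The set of placed vertices is nonempty and closed under taking neighbors, so it is $V$. The part of the walk between times $f(u)$ and $f(v)$ joins $u$ and $v$, so $D(u,v)\le|f(u)-f(v)|$. If $uv$ is an edge, punctuality at time $f(v)$ gives $f(u)\le f(v)+d$, and symmetrically $f(v)\le f(u)+d$. Summing along shortest paths shows that the expansion is at most $d$. □

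Conversely, an embedding gives a punctual walk of a special kind.

**Observation 2.3.** *If $G$ has an embedding, then it has a marked walk such that*

1. *position $0$ is marked and the last $d$ positions are unmarked;*
2. *every vertex is placed exactly once, and adjacent vertices are placed at most $d$ steps apart;*
3. *if $X$ is the set of vertices placed during an interval of time, then $|N(X)|\le 2d$.*

*In particular, $G$ has maximum degree at most $2d$.*

*Proof.* Let $f$ be an embedding, and order the vertices so that $f(u_1)<\dots<f(u_n)$. Concatenate shortest paths from $u_k$ to $u_{k+1}$ for $k=1,\ldots,n-1$, and mark the $n$ positions at which these paths begin or end. Then append $d$ arbitrary unmarked steps. This gives (1), and every vertex is placed exactly once. For $i<j$, the time between the placements of $u_i$ and $u_j$ is
$$\sum_{k=i}^{j-1}D(u_k,u_{k+1})\le f(u_j)-f(u_i)\le d\cdot D(u_i,u_j),$$
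which gives (2). By (2), each vertex of $N(X)$ is placed at one of the $d$ times just before the interval or one of the $d$ times just after it. This gives (3), and intervals consisting of a single time give the degree bound. □

### 2.2 Finding a Punctual Walk

We search for a punctual walk by looking at $d$ consecutive positions at a time. Along with them we carry a set $A$ of vertices that are known to have been placed earlier. For a marked walk $P$, let $X(P)$ be the set of vertices that $P$ places.

**Definition 2.4.** *A* state *is a pair $(P,A)$, where $P$ is a marked walk with $d$ positions, $|N(X(P))|\le 2d$, and $A\subseteq N(X(P))$. It is* initial *if the first position of $P$ is marked and $A=\emptyset$. It is* final *if $P$ has no marked position.*

**Definition 2.5.** *Let $(P,A)$ and $(P',A')$ be states such that $P$ and $P'$ are the first $d$ and the last $d$ positions of a marked walk with $d+1$ positions. Let $Z$ consist of the first vertex of $P$ if the first position is marked, and let $Z=\emptyset$ otherwise. We say that $(P',A')$* succeeds *$(P,A)$ if*
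$$\text{(a)}\quad N(Z)\subseteq A\cup X(P')\qquad\text{and}\qquad\text{(b)}\quad A'=(A\cup Z)\cap N(X(P')).$$

Condition (a) checks punctuality at the position that is being left behind. Condition (b) records the vertex placed there and forgets the vertices that are no longer needed.

**Theorem 2.6.** *The graph $G$ has an embedding if and only if there is a sequence of states $(P_0,A_0),\ldots,(P_m,A_m)$ in which the first state is initial, the last is final, and each state after the first succeeds the previous one.*

*Proof.* Suppose there is such a sequence. The walks $P_t$ overlap to form a single marked walk, in which $P_t$ occupies the times $t,\ldots,t+d-1$ and position $0$ is marked. By (b) and $A_0=\emptyset$, every vertex of $A_t$ is placed at some time before $t$. Let $v$ be placed at time $t$. Then $t<m$, because $P_m$ has no marked position. By (a), each neighbor of $v$ lies in $A_t$ or in $X(P_{t+1})$, and so is placed at a time at most $t+d$. The walk is therefore punctual, and Lemma 2.2 gives an embedding.

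Now suppose that $G$ has an embedding. Take the walk $v_0\ldots v_{m+d-1}$ of Observation 2.3, and let $p(v)$ be the time at which it places $v$. For $0\le t\le m$, let $P_t$ be its part at times $t,\ldots,t+d-1$, and put
$$X_t=X(P_t),\qquad A_t=\{u\in N(X_t): p(u)<t\}.$$
By Observation 2.3, each $(P_t,A_t)$ is a state, the first is initial, and the last is final. Fix $t<m$ and let $Z=\{v:p(v)=t\}$.

To check (a), let $u\in N(Z)$. If $p(u)<t$, then $u\in A_t$. Otherwise $t<p(u)\le t+d$, and $u\in X_{t+1}$.

To check (b), note that all vertices of $A_t\cup Z$ are placed by time $t$, so $(A_t\cup Z)\cap N(X_{t+1})\subseteq A_{t+1}$. For the reverse inclusion it suffices to show that every $u\in A_{t+1}\setminus Z$ lies in $A_t$. Such a vertex has $p(u)<t$ and a neighbor $w\in X_{t+1}$. Then $t<p(w)\le p(u)+d\le t+d-1$, so $w\in X_t$ and hence $u\in A_t$. □

It remains to count the states and search through them. As usual, $G$ is given by adjacency lists, and operations on vertex names and table addresses take unit time.

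*Proof of Theorem 1.1.* If some vertex has degree more than $2d$, we answer "no", which is correct by Observation 2.3. This test takes $O(nd)$ time.

Otherwise we encode a state $(P,A)$ by

- the first vertex of $P$;
- the index of each of the other $d-1$ vertices in the adjacency list of its predecessor;
- $d$ bits for the marks;
- $2d$ bits that select $A$ from the sorted list of $N(X(P))$.

The number of possible codes is
$$K=n\cdot(2d)^{d-1}\cdot 2^d\cdot 2^{2d}=\frac{n(16d)^d}{2d}.$$
By (b), a successor of a given state is determined by the new last vertex and its mark, so there are at most $4d$ candidates. Decoding a code, or constructing, testing and encoding a candidate, takes $O(d^2)$ time. Indeed, it amounts to scanning $O(d)$ adjacency lists and sorting at most $2d$ vertices. Membership in a set is tested with a Boolean array on $V$, whose used entries are reset afterwards.

We list the initial states by running through all codes. From them we run a breadth first search along successors, keeping the visited states and their parents in a table indexed by the codes. This takes time $O(K\cdot d\cdot d^2)=O(nd^2(16d)^d)$. If no final state is reached, there is no embedding by Theorem 2.6. If one is reached, the parents give a sequence of at most $K$ states, and hence a punctual walk as in the proof of Theorem 2.6. We output the time of the first placement of each vertex, which is an embedding by Lemma 2.2. □

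## 3 Concluding Remarks and Open Problems

We have shown that allowing repeated placements shortens the proof that line distortion is fixed parameter tractable. It also lowers the dependence on the distortion from $d^{2d}2^{O(d)}$ to $d^{d}2^{O(d)}$. Taking $d$ to be an integer loses nothing: for real $d\ge1$, the walk of Observation 2.3 places adjacent vertices at most $\lfloor d\rfloor$ steps apart, so $d$ may be rounded down.

We have not treated the further results of [4] on weighted graphs and on trees. We close with two questions.

- Is there an algorithm for the line with running time $d^{cd}n^{O(1)}$ for some constant $c<1$?
- Lemma 2.2 uses the order of the line to choose among the placements of a vertex. Is there a similar rule that simplifies the algorithms for cycles [5] or for trees of bounded degree [4, 9]?

## References

[1] M. Bădoiu, K. Dhamdhere, A. Gupta, Y. Rabinovich, H. Räcke, R. Ravi and A. Sidiropoulos. Approximation algorithms for low-distortion embeddings into low-dimensional spaces. *SODA 2005*, 119–128.

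[2] T. Carpenter, F. V. Fomin, D. Lokshtanov, S. Saurabh and A. Sidiropoulos. Algorithms for low-distortion embeddings into arbitrary 1-dimensional spaces. *SoCG 2018*. arXiv:1712.06747.

[3] M. Cygan and M. Pilipczuk. Bandwidth and distortion revisited. arXiv:1004.5012, 2010.

[4] M. Fellows, F. V. Fomin, D. Lokshtanov, E. Losievskaja, F. Rosamond and S. Saurabh. Parameterized low-distortion embeddings – graph metrics into lines and trees. arXiv:0804.3028, 2008. Journal version: Distortion is fixed parameter tractable, *ACM Transactions on Computation Theory* 5(4), 2013.

[5] A. Ghosh, S. Kolay and G. Mishra. FPT algorithms for embedding into low complexity graphic metrics. *ESA 2018*. arXiv:1801.03253.

[6] P. G. Jeavons and M. C. Cooper. Tractable constraints on ordered domains. *Artificial Intelligence* 79(2):327–339, 1995.

[7] D. Lokshtanov, D. Marx and S. Saurabh. Slightly superexponential parameterized problems. *SIAM Journal on Computing* 47(3), 2018. arXiv:1902.08723.

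[8] H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080, 2026.

[9] A. Nayyeri and B. Raichel. A treehouse with custom windows: minimum distortion embeddings into bounded treewidth graphs. *SODA 2017*.

[10] J. B. Saxe. Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. *SIAM Journal on Algebraic and Discrete Methods* 1(4):363–369, 1980.
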